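\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\C{\mathcal C}
\def\P{\mathcal P}
\def\W{\mathcal W}
\def\HH{\mathcal H}
\def\SS{\mathcal S}
\def\e{\epsilon}
\def\ph{\varphi}
\def\dist{\operatorname{dist}}
\def\tr{\operatorname{tr}}
\def\QED{\hfill$\square$}

\begin{document}

\title[Criteria of symplecticity]
{Periodic multipliers of Anosov flows and criteria of symplecticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the closed orbits of an Anosov flow detect an invariant
symplectic structure. For pinched flows with irreducible unstable bundle
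we show that they do: if the multipliers of every closed orbit come in
reciprocal pairs, then the flow preserves a smooth transverse symplectic
form. In dimension at least seven we also prove the converse of the
conjugate pairing rule: if the pairs have a common product, which may
depend on the orbit, then the flow is locally conformally symplectic.
Irreducibility cannot be omitted in general, but it is automatic for flows
orbit equivalent to geodesic flows in negative curvature.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of A.~Liv\v{s}ic and Ya.~Sinai \cite{LS}, completed in
\cite{LMM}, a transitive Anosov system preserves a smooth volume if and only
if its Jacobian has modulus one around every closed orbit. An invariant
symplectic form imposes a finer condition: the eigenvalues of each return
map split into pairs $\lambda$, $1/\lambda$. In this paper we study whether
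this condition is sufficient.

The question has a dissipative version. For many thermostatted systems the
Lyapunov exponents form pairs with a common sum. This {\em conjugate pairing
rule} was found in \cite{ECM}, and C.~Dettmann and G.~Morriss \cite{DM} proved it for
isokinetic dynamics with a potential. M.~Wojtkowski and C.~Liverani
\cite{WL} derived it from a locally conformally symplectic structure, and
numerical evidence that it fails for other models is given in \cite{BCP}.
To our knowledge, it has remained open whether the pairing forces such a
structure to exist.
\vskip.1cm

Let $\ph^t$ be a $C^\infty$ Anosov flow generated by a vector field $X$ on
a closed connected manifold $M$. We assume throughout that its stable and unstable
bundles have the same dimension $n$. The flow induces a linear cocycle
$F^t=S^t\oplus U^t$ on the bundle $N=TM/\R X=N^s\oplus N^u$. If
$\ph^\tau p=p$, the eigenvalues of $F^\tau_p$ are the {\em multipliers}
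of the orbit. We say that they are {\em paired with constant} $c>0$ if
their list, with multiplicities, is invariant under $\lambda\mapsto c/\lambda$.

We write $K(A)=\|A\|\cdot\|A^{-1}\|$ and
$\kappa(z,t)=\max\{\|S^t_z\|,\|(U^t_z)^{-1}\|\}$. The flow is
{\em pinched} if there are $C>0$ and $\theta<1$ such that
\begin{equation}\label{pinch}
 \max\{K(S^t_z),K(U^t_z)\}\cdot\kappa(z,t)\le C\theta^t
 \quad\text{for all }z\in M,\ t\ge0.
\end{equation}
This condition is $C^1$ open, and it holds for geodesic flows of strictly
$1/4$-pinched negative curvature. We call $N^u$ {\em irreducible} if its
only Lipschitz invariant sub-bundles are $0$ and $N^u$.

\begin{theorem}\label{main}
Let $\ph^t$ be a transitive pinched $C^\infty$ Anosov flow with
irreducible $N^u$.
\begin{itemize}
\item[(a)] The multipliers of all closed orbits are paired with constant
$1$ if and only if there is a closed $C^\infty$ two-form $\Omega$ on $M$
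with kernel $\R X$.
\item[(b)] Let $n\ge3$. The multipliers of all closed orbits are paired,
with constants that may depend on the orbit, if and only if there are a
$C^\infty$ two-form $\Omega$ with kernel $\R X$ and a closed $C^\infty$
one-form $\gamma$ such that $d\Omega=\gamma\wedge\Omega$. The constant of
a closed orbit $o$ is then $\exp\int_o\gamma$.
\end{itemize}
\end{theorem}

In (b) no relation between the constants of different orbits is assumed,
and yet they turn out to depend only on homology classes. In particular, if
$H^1(M,\R)=0$ then the pairing rule leaves no room for dissipation.

Applied to a suspension, part (a) shows that a transitive pinched Anosov
diffeomorphism with irreducible unstable bundle and reciprocal periodic
eigenvalues preserves a $C^\infty$ symplectic form. The hypotheses on the
map hold, for instance, for all $C^1$ small perturbations of a hyperbolic
symplectic automorphism of $\T^4$ with non-real eigenvalues.

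Theorem \ref{main} can be compared with the known results on periodic
data of linear cocycles. B.~Kalinin and V.~Sadovskaya \cite{KS10} obtained
invariant conformal structures from bounds on the return maps. Cohomology
of fiber bunched cocycles with equal, or regularly conjugate, return maps
was established in \cite{B,Sa}. Here only eigenvalues are given. Traces
were used by M.~Ceki\'c and T.~Lefeuvre \cite{CL} for unitary cocycles, and by
J.~Marshall Reber and S.~Pavez-Molina \cite{MP} for two-dimensional ones.
Like them, we use W.~Parry's construction with homoclinic orbits \cite{P}.
It produces a form that is built from the stable and unstable bundles and is
a priori no more regular than they are. We then have to show that this form is
closed, or conformally closed, and smooth. Earlier work on two-forms of Anosov
systems, such as \cite{K,H} and the recent paper \cite{GR}, starts from a
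given symplectic or contact structure.
\vskip.2cm

An example of R.~de la Llave \cite{L} shows that some irreducibility
assumption is needed.

\begin{proposition}\label{example}
There is a transitive pinched $C^\infty$ Anosov diffeomorphism of $\T^4$
whose return maps at all periodic points are conjugate to symplectic
matrices, and which preserves no non-degenerate $C^1$ two-form.
\end{proposition}

For flows of geodesic type, however, the assumption can be dropped.

\begin{theorem}\label{geodesic}
Statements {\rm(a)} and {\rm(b)} of Theorem \ref{main} hold for every
pinched $C^\infty$ Anosov flow which is orbit equivalent to the geodesic
flow of a closed negatively curved manifold.
\end{theorem}

A vector field $E$ on a Riemannian manifold $Q$ defines the {\em Gaussian
thermostat} $Dv/dt=E-\langle E,v\rangle v$ on the unit tangent bundle.
If $E$ is locally a gradient, the thermostat is locally conformally
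symplectic \cite{WL}, and so its multipliers are paired. We obtain a
converse near equilibrium.

\begin{corollary}\label{thermostat}
Let $Q$ be a closed manifold of dimension at least $4$ with sectional
curvature in $(-4,-1]$, and let $E$ be a smooth vector field which is not
locally a gradient. Then for every sufficiently small $\e\ne0$ the
Gaussian thermostat of $\e E$ has a closed orbit whose multipliers are not
paired.
\end{corollary}

Our results leave three cases open: flows which are not pinched, pairing
of the moduli of the multipliers only, and (b) for $n=2$.
\vskip.1cm

Section \ref{properties} contains the statements from which the theorems
are assembled. Notation and standard facts are collected in Section
\ref{prelim}, and Section \ref{proofs} is devoted to the proofs.

\section{Properties of invariant two-forms}\label{properties}

We construct the form in low regularity and then improve it in three steps.
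\vskip.1cm

\noindent{\bf Standing assumptions.} {\em Except in Proposition
\ref{journe}, $\ph^t$ is a transitive pinched $C^\infty$ Anosov flow. We fix a
smooth positive density on the fibers of $N$ and define smooth functions
$c$ and $\rho$ by}
$$
 c(z,t)=|\det F^t_z|^{1/n}=\exp\int_0^t\rho(\ph^sz)\,ds.
$$

We call a two-form $\Omega$ on $M$ {\em adapted} if it is Lipschitz, its
kernel at every point is $\R X$, the induced form on $N$ vanishes on
$N^s\times N^s$ and on $N^u\times N^u$, and
\begin{equation}\label{conf inv}
 (\ph^t)^*\Omega=c(\cdot,t)\,\Omega\quad\text{for all }t\in\R.
\end{equation}
The periodic data enter only through the first proposition.

\begin{proposition}\label{existence}
If $N^u$ is irreducible and the multipliers of every closed orbit are
paired, then an adapted form exists.
\end{proposition}

Next we compute the exterior derivative. This is the only place where the
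restriction $n\ge3$ is used.

\begin{proposition}\label{lee}
For an adapted form $\Omega$ there is a continuous one-form $\gamma$ such that
$\gamma(X)=\rho$ and $d\Omega=\gamma\wedge\Omega$ almost everywhere.
If $\rho=0$ then $\gamma=0$. If $n\ge3$ then $\gamma$ is closed and
$C^\infty$.
\end{proposition}

The dynamics gives smoothness along a leaf, but only for some components
of the form.

\begin{proposition}\label{leafwise}
The restriction of an adapted form to $N^s\times N$ is uniformly
$C^\infty$ along the stable leaves, and its restriction to $N^u\times N$
is uniformly $C^\infty$ along the unstable leaves.
\end{proposition}

Journ\'e's lemma \cite{J} does not apply here, since nothing is known about the
components with both arguments transverse to the leaf. The following
version of the lemma recovers them from closedness. It involves no dynamics.

\begin{proposition}\label{journe}
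Let $\W^1$ and $\W^2$ be transverse foliations of complementary dimensions
of an open set in $\R^d$, with uniformly $C^\infty$ leaves. Let $\omega$
be a continuous two-form which is closed in the sense of distributions.
Suppose that for $i=1,2$ the restriction of $\omega$ to
$T\W^i\times\R^d$ is uniformly $C^\infty$ along the leaves of $\W^i$.
Then $\omega$ is $C^\infty$.
\end{proposition}

These four propositions give Theorem \ref{main}. For Theorem
\ref{geodesic} we add the following.

\begin{proposition}\label{irreducible}
If $\ph^t$ is orbit equivalent to the geodesic flow of a closed negatively
curved manifold, then $N^u$ is irreducible.
\end{proposition}

\section{Preliminaries}\label{prelim}

\subsection{Anosov flows}
We write $TM=E^s\oplus\R X\oplus E^u$, and denote the strong leaves by
$W^s$, $W^u$ and the weak leaves by $W^{cs}$, $W^{cu}$. The projections
$E^s\to N^s$ and $E^u\to N^u$ are invariant isomorphisms. We use the
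shadowing lemma, local product structure and structural stability, as well as
the density of $W^{cs}(p)\cap W^{cu}(p)$ for a periodic point $p$ of a
transitive flow; see \cite{FH}.

The inequalities $K(U^t_z)\|S^t_z\|\le C\theta^t$ and
$K(S^t_z)\|(U^t_z)^{-1}\|\le C\theta^t$ contained in \eqref{pinch} are the
bunching conditions of the $C^1$ section theorem \cite{HPS,Ha}. Thus $N^s$
and $N^u$ are $C^1$ sub-bundles of $N$. We note that \eqref{pinch} and
the definition of an adapted form are unchanged by reversal of time.

We also use the smooth Liv\v{s}ic theorem for transitive Anosov flows
\cite{LMM}: a $C^\infty$ function with zero integral over every closed
orbit equals $Xu$ for some $u\in C^\infty$, and every continuous solution
$u$ is $C^\infty$.

\subsection{Smoothness along leaves}
A foliation has {\em uniformly $C^\infty$ leaves} if its tangent
distribution is continuous and its plaques are graphs whose derivatives
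of each order are bounded, locally uniformly in the plaque. The strong
and weak foliations have this property. Uniform smoothness of sections
along the leaves is defined in the same way. In Proposition \ref{journe}
it means the following. If $\Phi$ parametrizes a plaque as a graph and
$e_b$ are the coordinate vectors of $\R^d$, then the functions
$\omega_\Phi(\partial_a\Phi,e_b)$ have locally uniformly bounded
derivatives of each order.

\subsection{Holonomies}\label{holonomies}
Let $\A^t$ be a Lipschitz linear cocycle over $\ph^t$ on a Lipschitz vector
bundle. We identify nearby fibers by local trivializations. The cocycle is
{\em fiber bunched} if $K(\A^t_z)\,\kappa(z,t)\le C\theta^t$ for $t\ge 0$.
In this case the limit $H^s_{z,w}=\lim_{t\to\infty}(\A^t_w)^{-1}\A^t_z$
exists for $w\in W^s(z)$ and satisfies
\begin{itemize}
\item[(H1)] $H^s_{w,w'}H^s_{z,w}=H^s_{z,w'}$ and
$\A^t_wH^s_{z,w}=H^s_{\ph^tz,\ph^tw}\A^t_z$;
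\item[(H2)] $\|H^s_{z,w}-\mathrm{Id}\|\le C\dist(z,w)$ for
$w\in W^s_{loc}(z)$.
\end{itemize}
There are similar maps $H^u_{z,w}$ along the unstable leaves. This is the
standard construction \cite{ASV,KS13}, applied to a time-$T$ map with $T$
large.

\section{Proofs}\label{proofs}

\subsection{Proof of Proposition \ref{existence}}
We consider the cocycles
$$
 \A^t_z=S^t_z\ \text{ on }N^s\qquad\text{and}\qquad
 \B^t_z=c(z,t)\,((U^t_z)^*)^{-1}\ \text{ on }(N^u)^*.
$$
Both are Lipschitz and fiber bunched. The map $\lambda\mapsto c/\lambda$
reverses the order of moduli, so a pairing exchanges the $n$ stable
multipliers with the $n$ unstable ones. Taking the product of all
multipliers, we see that the constant of the orbit is $c(q,t)$, where $q$ is a
point on it and $t$ is the period. Hence
\begin{equation}\label{same}
 \A^t_q\text{ and }\B^t_q\text{ have the same eigenvalues whenever }
 \ph^tq=q.
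\end{equation}
We will construct a Lipschitz conjugacy between $\A$ and $\B$. Let
$\C=\A\oplus\B$, equipped with the direct sums of the holonomies of $\A$
and $\B$. All linear maps between fibers of $\C$ below are block diagonal.

We fix a periodic point $p$ of minimal period $\tau$ and set
$a=\C^\tau_p$. Let $r_-$ and $r_+$ be the smallest and the largest moduli of
the eigenvalues of $a$, and let $\kappa_0$ be the larger of the spectral
radii of $S^\tau_p$ and $(U^\tau_p)^{-1}$. By \eqref{pinch} and
\eqref{same}, $\kappa_0r_+<r_-$. We choose $\kappa>\kappa_0$ and $r>r_+$
with
\begin{equation}\label{rates}
 \kappa r<r_-,
\end{equation}
and a norm in which $\|a\|\le r$.

Let $\Sigma$ be a small transversal through $p$, with smooth coordinates
$(x,y)\in\R^n\times\R^n$ in which $W^{cu}_{loc}(p)$ and $W^{cs}_{loc}(p)$
meet it in $\{y=0\}$ and $\{x=0\}$ respectively. The return map
$g=(g_1,g_2)$ preserves both coordinate planes. For suitable norms, and $\Sigma$ small,
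\begin{equation}\label{contract}
 |x|\le\kappa\,|g_1(x,y)|\qquad\text{and}\qquad|g_2(x,y)|\le\kappa\,|y|.
\end{equation}
Along $\Sigma$ we identify $N$ with $T\Sigma$, and we trivialize $N^u$ and
$N^s$ by projecting to the $x$-plane and the $y$-plane. Let $A(w)$ be the
matrix of $\C$ along the orbit segment from $w$ to $g(w)$.

A point $(0,y)$ equals $\ph^\sigma w$ for some $w\in W^s_{loc}(p)$ and a
small $\sigma$. We set $h^s(y)=\C^\sigma_wH^s_{p,w}$ and define $h^u(x)$
similarly. These matrix functions are Lipschitz and equal to the identity at
$0$. We will work in the frame $\Gamma(x,y)=h^u(x)h^s(y)$.

\begin{lemma}\label{frame}
For $w=(x,y)$ we have $\ \Gamma(g w)^{-1}A(w)\Gamma(w)=a+O(|x||y|)$.
\end{lemma}

\begin{proof}
Let us say that a Lipschitz matrix function $V$ is {\em split} if
$$
 V(x,y)-V(x,0)-V(0,y)+V(0,0)=O(|x||y|).
$$
Smooth functions, and Lipschitz functions of $x$ alone or of $y$ alone,
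are split. Sums, products, transposes and inverses of split functions are
split.

The space $N^u_w$ is the graph of a matrix $Z(w)$ which is $C^1$ in $w$ and
vanishes on $\{y=0\}$. The return cocycle on $N^u$ has the matrix
$\partial_xg_1+\partial_yg_1\cdot Z$. Since $\partial_yg_1$ vanishes on
$\{x=0\}$, the second term is $O(|x||y|)$, and so this matrix is split.
The same argument applies to $N^s$, and $c$ is smooth. Hence $A$ is split.
Further, $g_1(x,y)=g_1(x,0)+O(|x||y|)$ and $g_2(x,y)=g_2(0,y)+O(|x||y|)$,
so $\Gamma\circ g$ is split. Thus the left side in the lemma is split, and
by (H1) it equals $a$ on both coordinate planes.
\end{proof}

Suppose that $w_j=(x_j,y_j)=g^jw_0$ lies in $\Sigma$ for $0\le j\le m$.
By \eqref{contract}, the quantities $|x_0|$, $|y_m|$ and $|x_j||y_j|$ are
all $O(\kappa^m)$. By Lemma \ref{frame}, the matrix of $\C$ from $w_0$ to
$w_m$ in the frame $\Gamma$ is
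\begin{equation}\label{passage}
 a^m+O(m\kappa^mr^m)=a^m+o(r_-^m).
\end{equation}

An {\em excursion} is an orbit segment, possibly of zero length, from a
point $z^-\in\{y=0\}$ to a point $z^+\in\{x=0\}$ of $\Sigma$. It
defines a Poincar\'e map $R=(R_1,R_2)$ from a neighborhood of $z^-$ to a
neighborhood of $z^+$. Let $G_R$ be the matrix of $\C$ along the
excursion in the frame $\Gamma$, and let $\SS$ be the linear span of all
matrices $G_R$. It contains $\mathrm{Id}$ and $a$.

\begin{lemma}\label{algebra}
The space $\SS$ is an algebra, and the two diagonal blocks of any element of
$\SS$ have equal traces.
\end{lemma}

\begin{proof}
We make two observations. First, if $\ell$ is a linear functional on
matrices and $\ell(a^m)=o(r_-^m)$ as $m\to\infty$, then
$\ell(\mathrm{Id})=0$. Indeed, $\ell(a^m)=\sum p_i(m)\lambda_i^m$ for all $m\ge0$,
with polynomials $p_i$ and distinct $\lambda_i$ of modulus at least $r_-$. Such a sum is
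$o(r_-^m)$ only if all $p_i$ vanish.

Second, $\partial_xR_1(z^-)$ is invertible, since the weak stable and
unstable leaves are transverse. So if $w=(x,y)$ is near $z^-$ and both $y$
and $R_1(w)$ are $O(\kappa^m)$, then $|w-z^-|=O(\kappa^m)$. The matrix of
$\C$ from $w$ to $R(w)$ in the frame $\Gamma$ is then $G_R+O(\kappa^m)$.

Let $R$ be an excursion. For large $m$ we form a closed pseudo-orbit which
makes this excursion, follows $z^+$ for $\lfloor m/2\rfloor$ returns, and
then jumps to the backward orbit of $z^-$ for the remaining
$\lceil m/2\rceil$ returns. The jump tends to zero as $m\to\infty$. By the
shadowing lemma there is a closed orbit which consists of $m$ returns
$w_0,\dots,w_m$ in $\Sigma$ followed by the segment from $w_m$ to
$R(w_m)=w_0$, and $w_m\to z^-$. By \eqref{passage} and the second
observation, its return matrix is $G_Ra^m+o(r_-^m)$. The two blocks of this
matrix have equal traces by \eqref{same}. We apply the first observation to
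the functional that takes $V$ to the difference of the traces of the blocks of $G_RV$,
and conclude that the blocks of $G_R$ have equal traces.

Now let $R$ and $R'$ be two excursions. We shadow the pseudo-orbit that
comes from $p$ along the orbit of $R'$, makes the excursion $R'$, stays in
$\Sigma$ for $m$ returns as above, makes the excursion $R$, and then tends
to the orbit of $p$. By \eqref{contract}, the shadowing orbit begins its first
excursion in $\{y=0\}$ and ends its second one in $\{x=0\}$. The whole segment
between these points is therefore an excursion. The second observation applies to both of its ends, so
its matrix is $G_Ra^mG_{R'}+o(r_-^m)$. Let $\ell_0$ be any functional
vanishing on $\SS$. The first observation, applied to
$\ell(V)=\ell_0(G_RVG_{R'})$, gives $\ell_0(G_RG_{R'})=0$. Hence
$G_RG_{R'}\in\SS$.
\end{proof}

\begin{lemma}\label{extension}
Any $\SS$-invariant subspace $V$ of the fiber of $\C$ at $p$ extends to a
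Lipschitz invariant sub-bundle, each fiber of which is the image of $V$ under
an invertible block diagonal map.
\end{lemma}

\begin{proof}
For $z=\ph^tw$ with $w\in W^s(p)$ we set $V^s(z)=\C^t_wH^s_{p,w}V$. This
is well defined on $W^{cs}(p)$ because $aV=V$, and it is invariant under
$\C$ and $H^s$. We define $V^u$ on $W^{cu}(p)$ in the same way. Every orbit
in the dense set $\HH=W^{cs}(p)\cap W^{cu}(p)$ contains an excursion $R$,
and the equality $G_RV=V$ says that $V^s=V^u$ on this orbit. We denote the
common value by $V(z)$.

For nearby $z,z'\in\HH$ there is $w\in W^s_{loc}(z)$ with
$\ph^\sigma w\in W^u_{loc}(z')$, where $|\sigma|$ and the lengths of both
legs are $O(\dist(z,z'))$. Then $w\in\HH$ and
$$
 V(z')=H^u_{\ph^\sigma w,z'}\,\C^\sigma_w\,H^s_{z,w}\,V(z).
$$
By (H2), this block diagonal map is within $O(\dist(z,z'))$ of the
identity. Hence $V$ extends from $\HH$ to a Lipschitz invariant sub-bundle.
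The last claim follows by fixing $z$ and letting $z'$ tend to any given point near $z$.
\end{proof}

The spaces $N^s_p$ and $(N^u_p)^*$ are modules over $\SS$. The second one
is simple: a proper non-zero submodule would extend by Lemma
\ref{extension} to an invariant sub-bundle of $(N^u)^*$, whose annihilator
would contradict the irreducibility of $N^u$. By Lemma \ref{algebra} the two
modules have the same character. In characteristic zero the character
determines the composition factors, so the modules are isomorphic.

We apply Lemma \ref{extension} to the graph of an isomorphism and obtain
Lipschitz isomorphisms $\Psi_z:N^s_z\to(N^u_z)^*$ with
$\Psi\A^t=\B^t\Psi$. The formula
$$
 \Omega(s+u,s'+u')=(\Psi s)(u')-(\Psi s')(u),\qquad s,s'\in N^s,\ \ u,u'\in N^u,
$$
defines a non-degenerate Lipschitz form on $N$ satisfying \eqref{conf inv}.
Its pull-back to $TM$ is adapted. \QED

\subsection{Proof of Proposition \ref{lee}}
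The form $\Omega$ pairs $N^s$ with $N^u$ non-degenerately, so
\eqref{conf inv} implies that
\begin{equation}\label{dual}
 \|U^t_z\|\le C\,c(z,t)\,\|(S^t_z)^{-1}\|.
\end{equation}
We define a continuous one-form by $\gamma(X)=\rho$ and
$$
 \gamma(v)=-\int_0^\infty d\rho(D\ph^tv)\,dt\ \text{ on }E^s,\qquad
 \gamma(v)=\int_{-\infty}^0 d\rho(D\ph^tv)\,dt\ \text{ on }E^u.
$$
It vanishes if $\rho=0$. Checking on each of the three bundles, we see that
$(\ph^t)^*\gamma=\gamma+d\log c(\cdot,t)$. Hence the bounded measurable
three-form $\Theta=d\Omega-\gamma\wedge\Omega$ satisfies
$(\ph^t)^*\Theta=c(\cdot,t)\Theta$ almost everywhere. Also,
$i_X\Theta=L_X\Omega-\rho\,\Omega=0$, so $\Theta$ is a form on $N$.

For almost every $z$, all unit vectors $s,s'\in N^s_z$ and $v\in N_z$, and all
positive integers $t$, we obtain from \eqref{dual} and \eqref{pinch} that
$$
 |\Theta(s,s',v)|\le C\,c(z,t)^{-1}\|S^t_z\|^2\|U^t_z\|
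 \le C'K(S^t_z)\|S^t_z\|\le C''\theta^t.
$$
Thus $\Theta$ vanishes if two of its arguments lie in $N^s$. Reversing time, we
get the same for $N^u$. Among three vectors taken from $N^s\cup N^u$, two lie
in the same bundle. Therefore $\Theta=0$.

Now let $n\ge3$. For a Lipschitz $(2n-3)$-form $\psi$ compactly supported in a chart
we have
$$
 \int\gamma\wedge d(\Omega\wedge\psi)=\int\gamma\wedge\Omega\wedge d\psi
 =\int d\Omega\wedge d\psi=0.
$$
Since $\Omega$ has rank at least $6$, exterior multiplication by it is
injective on two-forms. By duality it maps $(2n-3)$-forms onto
$(2n-1)$-forms, and it has a Lipschitz right inverse there. So every smooth
test $(2n-1)$-form can be written as $\Omega\wedge\psi$, and $d\gamma=0$ in
the sense of distributions. It follows that $\gamma=\gamma_0+du$, where
$\gamma_0$ is smooth and closed and $u$ is $C^1$. The function
$Xu=\rho-\gamma_0(X)$ is smooth. By the smooth Liv\v{s}ic theorem so is $u$,
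and hence so is $\gamma$. \QED

\subsection{Proof of Proposition \ref{leafwise}}
By symmetry it suffices to consider the stable leaves. The restriction in
question is a Lipschitz section $\sigma$ of the bundle
$(N^s)^*\otimes(N/N^s)^*$, and this bundle is uniformly $C^\infty$ along
the stable leaves. Let $\P^t_z$ be the pull-back by $F^t_z$ divided by
$c(z,t)$, so that $\sigma(z)=\P^t_z\sigma(\ph^tz)$. By \eqref{dual},
$\|\P^t_z\|\le CK(S^t_z)$. Using \eqref{pinch} and continuity, we fix $T$ and a
size of the local leaves such that $\ph^T$ contracts these leaves and
$$
 \|\P^T_w\|\cdot\dist(\ph^Tz,\ph^Tw)\le\tfrac12\dist(z,w)
 \quad\text{for }w\in W^s_{loc}(z).
$$
Let $z_m=\ph^{mT}z$ and $w_m=\ph^{mT}w$. We extend the value $\sigma(z_m)$ to a section
$e_m$ over $W^s_{loc}(z_m)$ which is constant in a uniformly smooth frame, and we set
$\sigma_m(w)=\P^{mT}_we_m(w_m)$. Since $\sigma$ is Lipschitz,
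$$
 |\sigma(w)-\sigma_m(w)|\le C\,\|\P^{mT}_w\|\cdot\dist(z_m,w_m)\le C\,2^{-m}.
$$
The maps $w\mapsto w_m$ are compositions of uniformly smooth contractions,
so their $C^k$ norms are bounded independently of $m$. The section $\sigma_m$ is thus a
product of $m+1$ factors with bounded $C^k$ norms. By the Leibniz rule,
$\|\sigma_m\|_{C^k}\le C_k\,m^kL^m$ with $L\ge 1$ independent of $k$.
Interpolation between $C^0$ and $C^k$ gives
$$
 \|\sigma_{m+1}-\sigma_m\|_{C^j}\le C_{j,k}\,2^{-m(1-j/k)}\,(m^kL^m)^{j/k}.
$$
For a given $j$ the right side is summable in $m$ once $k$ is large. Hence
$\sigma_m\to\sigma$ in every $C^j$, uniformly in $z$. \QED

\subsection{Proof of Proposition \ref{journe}}
As in \cite{J}, we use Campanato's criterion \cite{Ca}: a function is
$C^{k+1/2}$ if on every small ball of radius $r$ it is within $Cr^{k+1/2}$ of a
polynomial of degree at most $k$. We find the polynomials by the compactness
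and iteration scheme familiar from elliptic regularity theory.

We fix $k\ge1$ and a compact subset $Y$ of the domain. Let $z\in Y$, let $r>0$ be
small, let $\Lambda\ge1$, and let $P$ be a closed two-form whose coefficients
are polynomials of degree at most $k$. We call $(z,r,\Lambda,P)$
{\em admissible} if the Taylor coefficients of $P$ at $z$ are bounded by
$\Lambda$ and $|\omega-P|\le\Lambda r^{k+1/2}$ on $B(z,r)$. We then
rescale the coefficients and set
$$
 \beta(w)=\Lambda^{-1}r^{-k-1/2}\,(\omega-P)(z+rw).
$$
This is a closed continuous form on the unit ball, and $|\beta|\le1$.

\begin{lemma}\label{blowup}
Let $\beta^j$ be obtained from admissible quadruples with $r_j\to0$. Then
a subsequence converges, locally uniformly in the open unit ball, to a
closed polynomial form of degree at most $2k$.
\end{lemma}

\begin{proof}
We may assume that $z_j\to z$. We take linear coordinates $(x,y)$ in which
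$T_z\W^1$ and $T_z\W^2$ are the $x$-plane and the $y$-plane. It suffices to
argue on a small coordinate box around any point of the ball. Below, $o(1)$
refers to $j\to\infty$ and is uniform on the box.

After rescaling, the plaques of $\W^1$ are graphs over the $x$-plane with
slopes $o(1)$. Let $\Phi$ parametrize one of them. Before rescaling, the
corresponding functions $(\omega-P)_\Phi(\partial_a\Phi,e_b)$ have $C^{k+1}$ norms
$O(\Lambda)$. Hence the bounded functions
$\beta^j_\Phi(\partial_a\Phi,e_b)$ have derivatives of order $k+1$ of size
$O(r_j^{1/2})$. Since $\partial_a\Phi=e_a+o(1)$ and $|\beta^j|\le1$, we obtain:
\vskip.1cm

\noindent$(*)$ {\em If $a$ is an $x$-index and $b$ is any index, then on each
plaque of $\W^1$ the coefficient $\beta^j_{ab}$ is within $o(1)$ of a
polynomial in $x$ of degree at most $k$ with bounded coefficients. The same
holds for $y$-indices and $\W^2$.}
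\vskip.1cm

Two points at distance $\delta$ can be joined by a path of length
$O(\delta)$ with one leg in each foliation. So by $(*)$ the mixed
coefficients, which have one index of each type, vary by $O(\delta)+o(1)$
between such points.

Now let $a$ and $b$ both be $x$-indices. Let $D$ be a square of side $\e$
centered at $w$ and parallel to $e_a$ and $e_b$, and let $D'$ be its lift to
the plaque of $\W^1$ through $w$. By $(*)$,
$$
 \int_{D'}\beta^j=\e^2\,\beta^j_{ab}(w)+O(\e^3)+o(1).
$$
For $\eta\in\R^d$ with $|\eta|\le\e^2$, the linear homotopy from
$\partial D'$ to $\partial(D+\eta)$ sweeps out an area $O(\e^3)+o(1)$.
Stokes' formula holds for closed continuous forms, by mollification. Hence the
last estimate remains true with $D+\eta$ in place of $D'$. Averaging over
$\eta$, we get for each fixed $\e$
$$
 \beta^j_{ab}=\beta^j_{ab}*\chi_\e+O(\e)+o(1),
$$
where the kernel $\chi_\e\in L^1(\R^d)$ does not depend on $j$. For fixed
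$\e$ these convolutions are equicontinuous in $j$. Pairs of $y$-indices are
treated in the same way. By the Arzel\`a--Ascoli argument, a subsequence of
$\beta^j$ converges locally uniformly to a closed continuous form $\beta$.

By $(*)$, the mixed coefficients of $\beta$ are polynomials of degree at
most $k$ in $x$ and in $y$ separately, and so they are polynomials of degree at
most $2k$. If $a,b$ are $x$-indices and $l$ is a $y$-index, then
$\partial_l\beta_{ab}=-\partial_a\beta_{bl}-\partial_b\beta_{la}$ is a
polynomial of degree less than $2k$. As $\beta_{ab}$ is also a polynomial of
degree at most $k$ in $x$ for fixed $y$, it is a polynomial of degree at most $2k$.
The same argument applies to two $y$-indices.
\end{proof}

There is $C_*=C_*(k,d)\ge1$ with the following property. If a polynomial form
$\beta$ of degree at most $2k$ is bounded by $1$ on the unit ball, then its
Taylor polynomial $P_1$ of degree $k$ at $0$ has coefficients bounded by
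$C_*$, and $|\beta-P_1|\le C_*\lambda^{k+1}$ on $B(0,\lambda)$ for
$\lambda\le1$. If $\beta$ is closed then so is $P_1$. We fix $\lambda$ with
$2C_*\lambda^{1/2}\le1$. Arguing by contradiction with Lemma \ref{blowup}, we
find $r_0>0$ such that every admissible quadruple with $r\le r_0$ admits a
closed form $P_1$ of degree at most $k$, with coefficients bounded by $C_*$, for which
$|\beta-P_1|\le\lambda^{k+1/2}$ on $B(0,\lambda)$. Then
$$
 P'=P+\Lambda r^{k+1/2}P_1((\,\cdot\,-z)/r)
$$
satisfies $|\omega-P'|\le\Lambda(\lambda r)^{k+1/2}$ on $B(z,\lambda r)$,
and the Taylor coefficients of $P'-P$ at $z$ are bounded by
$C_*\Lambda r^{1/2}$.

We decrease $r_0$ so that $C_*\sum_{i\ge0}(\lambda^ir_0)^{1/2}\le1$. We start
with $r=r_0$, $P=0$, and a number $\Lambda$ for which this quadruple is admissible
for all $z\in Y$. By the choice of $r_0$, the step
$(r,P)\mapsto(\lambda r,P')$ can be repeated indefinitely without losing
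admissibility. Thus Campanato's criterion holds in the interior of $Y$.
Since $k$ and $Y$ are arbitrary, $\omega$ is $C^\infty$. \QED

\subsection{Proof of Theorem \ref{main}}
Suppose that $\Omega$ and $\gamma$ exist, with $\gamma=0$ in case (a). Then
$L_X\Omega=\gamma(X)\,\Omega$. So the return map of a closed orbit $o$
multiplies a symplectic form on the fiber of $N$ by $\exp\int_o\gamma$, and its
eigenvalues are paired with this constant.

Conversely, suppose that the multipliers are paired. In case (a) the function $\rho$ has
zero integral over every closed orbit, and by the smooth Liv\v{s}ic theorem
we can choose the density so that $\rho=0$. In both cases, Propositions
\ref{existence} and \ref{lee} give an adapted form $\Omega$ and a smooth
closed form $\gamma$ with $d\Omega=\gamma\wedge\Omega$, and $\gamma=0$ in
case (a).

It remains to show that $\Omega$ is smooth. In a small flow box we write
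$\gamma=du$. The form $e^{-u}\Omega$ is closed and is annihilated by $X$, so it is
the pull-back of a closed Lipschitz form $\omega$ on a transversal. The weak
foliations cut the transversal in two transverse foliations with uniformly
$C^\infty$ leaves. The smooth projection along the flow maps local strong leaves
diffeomorphically onto their plaques and identifies $N$ with the
tangent bundle of the transversal. Thus Proposition \ref{leafwise} shows that
$\omega$ satisfies the assumptions of Proposition \ref{journe}. Hence
$\omega$ is $C^\infty$, and so is $\Omega$. \QED

\subsection{Proof of Proposition \ref{irreducible} and Theorem \ref{geodesic}}
Suppose that $V\subset N^u$ is a Lipschitz invariant sub-bundle of rank $k$,
where $0<k<n$. The preimage $D$ of $V\oplus N^s$ in $TM$ is a Lipschitz
invariant distribution. The Lie bracket modulo $D$ defines a bounded
measurable invariant tensor $\Lambda^2D\to TM/D\cong N^u/V$. It vanishes when one
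argument is $X$, because $D$ is invariant. On unit vectors one of which lies in
$N^s$, invariance bounds it by $C\|(U^t)^{-1}\|\,\|S^t\|\,\|U^t\|$, with the norms
taken along the forward orbit. On unit vectors in $V$ it is bounded by
$C\|U^t\|\,\|(U^t)^{-1}\|^2$, with the norms taken along the backward orbit. Both
bounds tend to zero by \eqref{pinch}. So $D$ is involutive almost everywhere,
and by the Frobenius theorem for Lipschitz distributions \cite{Si} it is tangent to a
foliation. The leaves of this foliation are unions of weak stable leaves.

Let $G$ be the fundamental group of the negatively curved manifold. Since
$n\ge2$, it is also the fundamental group of $M$. The space of weak stable
leaves in the universal cover of $M$ is equivariantly homeomorphic to the sphere
at infinity $\partial G\cong S^n$. We obtain a $G$-invariant topological
foliation of $S^n$ of dimension $k$. Such foliations were ruled out by
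P.~Foulon \cite{F}, and we include an argument.

Non-trivial elements of $G$ act with north-south dynamics, and their pairs
of fixed points are dense in $S^n\times S^n$. Let $g\in G$ have attracting point
$g^+$ and repelling point $g^-$, and let $B$ be a small closed disc around $g^+$ in
its plaque. Passing to a power of $g$, we may assume that $g$ maps $B$ into its interior.
The set $\ell=\bigcup_{m\ge0}g^{-m}B$ is connected and open in the leaf of
$g^+$. The sets $g^{-m}(B\setminus gB)$ converge to $g^-$, so
$\ell\cup\{g^-\}$ is compact. Therefore $\ell$ is a connected component of a
leaf with at most one point removed. Being a countable union of
$k$-dimensional discs and a point, the compact set $\ell\cup\{g^-\}$ is nowhere dense. We choose a
non-trivial $h\in G$ whose fixed points lie outside it. Then $h^m\ell$
converges to a point. This is impossible, because a component of a leaf with at
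most one point removed cannot lie in a small neighborhood of the center of a
foliation chart.

This proves the proposition. The flow in Theorem \ref{geodesic} is
transitive, so that theorem follows from Theorem \ref{main}. \QED

\subsection{Proof of Corollary \ref{thermostat}}
Let $\dim Q=n+1$ and $\vartheta=\langle E,\cdot\rangle$. For small $\e$ the
thermostat is a pinched Anosov flow orbit equivalent to the geodesic flow.
Its generator differs from the geodesic one by the gradient of the function
$v\mapsto\e\vartheta(v)$ along the unit spheres. So its divergence with
respect to the Liouville measure is $-n\e\vartheta(v)$, and the only possible
pairing constant for a closed orbit $o$ is $\exp(-\e\int_o\vartheta)$.

Suppose that all multipliers are paired for a sequence of non-zero values
$\e_j\to0$. The unit tangent bundle has the same first cohomology as $Q$.
By Theorem \ref{geodesic} there are classes $\xi_j\in H^1(Q,\R)$ such that
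$$
 \int_{o_j}\vartheta=\langle\xi_j,[o]\rangle
$$
for every closed geodesic $o$, where $o_j$ is its continuation for the
parameter $\e_j$. The left side converges to $\int_o\vartheta$. Closed
geodesics span $H_1(Q,\R)$, so $\xi_j$ converges to the class of a smooth closed
form $\vartheta_0$, and $\vartheta-\vartheta_0$ has zero integral over every
closed geodesic. On a closed negatively curved manifold such a one-form is
exact \cite{CS}. Hence $d\vartheta=0$, contrary to the assumption. \QED

\subsection{Proof of Proposition \ref{example}}
We take $A,B\in SL(2,\Z)$ with traces $3$ and $4$. Their larger eigenvalues
satisfy $\alpha<\beta<\alpha^2$. Let $Be=\beta e$ with $e\ne0$, let
$\psi(x)=\sin2\pi x_1$, and let
$$
 f(x,y)=(Ax,\,By+\psi(x)e),\qquad(x,y)\in\T^2\times\T^2.
$$
For an eigenvector $w$ of $A$ with eigenvalue $\lambda=\alpha^{\pm1}$ we set
$$
 s_\lambda(x)=-\sum_{m\ge0}\lambda^m\beta^{-m-1}(\partial_w\psi)(A^mx).
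$$
Then $Df$ multiplies the continuous vector field $(w,s_\lambda e)$ by
$\lambda$. These two fields and the two eigenvectors of $B$ form a continuous
frame in which $Df$ is the constant diagonal matrix with entries
$\alpha^{\pm1}$ and $\beta^{\pm1}$. Hence $f$ is a volume preserving, and so
transitive, Anosov diffeomorphism. It is pinched since $\beta<\alpha^2$, and its
return maps are conjugate to symplectic matrices.

A continuous invariant two-form vanishes on two fields of the frame unless
their eigenvalues are reciprocal. If the form is non-degenerate, the plane
field spanned by the two fields $(w,s_\lambda e)$ is therefore the orthogonal
complement of the constant plane field $\{0\}\times\R^2$. If the form is also $C^1$,
it follows that $s_\alpha$ is $C^1$. But $s_\alpha$ has Fourier coefficients of order
$(\alpha/\beta)^m$ at frequencies of order $\alpha^m$. Since
$\alpha^2>\beta$, it is not $C^1$. \QED

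\end{document}
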